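\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Counting statistics and orthogonality catastrophes in a mesoscopic
conductor driven by a flux pulse of general shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution of the charge that a flux pulse of finite duration
drives through a coherent conductor. For a general shape, any amplitude and
any total flux, the cumulant generating function equals two binomial terms
plus explicit logarithms, with a remainder that we prove to be uniformly
bounded. One logarithm extends the orthogonality catastrophe term of Lee and
Levitov from the noise to all cumulants. Another grows with the amplitude and
depends on the shape only through the way the voltage starts, stops and
changes sign. It survives at integer flux, so the deviation from binomial
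statistics is unbounded even there.
\end{abstract}
\pacs{72.10.Bg, 73.23.-b, 73.50.Td}
\maketitle

A lasting change of a scatterer excites a Fermi sea on every time scale longer
than the change itself. This is the dynamical form of the orthogonality
catastrophe \cite{Anderson}. Lee and Levitov \cite{LL93} found its signature
in electric noise. If the flux through a conducting loop rises by $\alpha\gg1$
quanta $\Phi_0=hc/e$ in a time of order $\tau$, the charge counted over
$|t|<t_0$ at zero temperature has an excess variance proportional to
$\alpha+(2/\pi^2)\sin^2\!\pi\alpha\,\ln(t_0/\tau)$. They examined the
corrections in two examples and made two conjectures about the whole
distribution. The first is that it is essentially binomial, with one attempt
per flux quantum, whatever the shape of the pulse. The second is that it has
divergent logarithmic corrections unless $\alpha$ is an integer. They later
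argued that for a smooth monotonic flux the deviation from the binomial law
stays bounded as $\alpha$ grows through the integers \cite{LL95}.

Much has since been learned from the determinant formula for counting
statistics \cite{LevLes,LLL}. Quantized Lorentzian pulses of one sign give an
exactly binomial law \cite{ILL,KKL} and have been realized \cite{Dubois}. Any
drive can be decomposed into independent elementary events \cite{VNB,AI}, but
their probabilities are eigenvalues of an infinite matrix and are usually found
numerically \cite{VNB,Zhang}. Logarithmic terms are known for constant bias
\cite{MA}, for an unbiased contact that is opened and closed \cite{KL}, and for
block Toeplitz determinants with fixed sharp jumps \cite{BEV}. These results
do not cover a strong pulse of general shape, for which the scattering matrix
oscillates rapidly and has stationary points. Here we solve that problem up to
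a bounded remainder.

We consider noninteracting electrons with instantaneous, energy independent
scattering, and set $e=\hbar=k_B=1$. One channel has the scattering matrix
\begin{equation}\label{S}
S(t)=\begin{pmatrix}\cos\gamma&-e^{i\phi}\sin\gamma\\
e^{-i\phi}\sin\gamma&\cos\gamma\end{pmatrix},\qquad
\phi(t)=2\pi\Phi(t)/\Phi_0=\kappa\,\theta(t/\tau).
\end{equation}
For $|t|\le t_0$ we have $\gamma=\gamma_0$, and the transmission is
$D=\sin^2\gamma_0$. As in Refs.~\cite{MA,KL}, the leads are disconnected
outside the counting interval, so the transferred charge $Q$ is an integer.
Specifically, $\gamma/\gamma_0$ falls to zero in $t_0\le|t|\le t_0+t_f$ with a
fixed smooth profile. We call these two intervals the gates.

The amplitude $\kappa\ge0$ is arbitrary. The shape $\theta(s)$ is continuous,
zero for $s\le-1$ and constant for $s\ge1$. There are finitely many points
$-1=s_1<\dots<s_n=1$, with exponents $\nu_j\ge1$, such that between
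neighbouring points $\theta$ is either constant or obeys
\begin{equation}\label{shape}
|\theta'(s)|\ge C^{-1}|s-s_j|^{\nu_j-1},\qquad
|\theta^{(k)}(s)|\le C|s-s_j|^{\nu_j-k},\quad k=1,\dots,5,
\end{equation}
where $s_j$ is the nearer end. Thus $\nu_j=1$ at a jump of the voltage and
$\nu_j=2$ at a simple zero. We call $s_j$ an {\it edge} if $\theta$ is
constant on exactly one side of it, and a {\it reversal} if $\theta'$ has
opposite signs on the two sides. Put
\[
\eta_e=\sum_{\rm edges}\frac1{\nu_j},\qquad
\eta_r=\sum_{\rm reversals}\frac1{\nu_j},\qquad
N_\pm=\int\max(\pm\phi',0)\,\frac{dt}{2\pi},\qquad \alpha=N_+-N_- .
\]
With $\rho=D(1-D)$ and principal branches, define
\[
A(d)=\frac1{\pi^2}\arcsin^2\Big(\sqrt d\,\sin\frac\lambda2\Big),\qquad
B=\frac1{4\pi^2}\ln^2\Big(1-4\rho\sin^2\frac\lambda2\Big).
\]
Our result for $\chi(\lambda)=\langle e^{i\lambda Q}\rangle$ at temperature $T$ is
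\begin{align}\label{result}
\ln\chi(\lambda)={}&N_+\ln\big[1+D(e^{i\lambda}-1)\big]
+N_-\ln\big[1+D(e^{-i\lambda}-1)\big]\nonumber\\
&-2A(D)\,{\cal L}_0-A(4\rho\sin^2\!\pi\alpha)\,{\cal L}_1
+\big[\eta_rB-\eta_eA(\rho)\big]\ln(2+\kappa)+O(D),
\end{align}
where
\begin{equation}\label{logs}
{\cal L}_0=\ln\frac{\sinh2\pi Tt_0}{2\pi Tt_f},\qquad
{\cal L}_1=\ln\frac{\tanh2\pi Tt_0}{2\pi T\tau}.
\end{equation}
At $T=0$ these are $\ln(t_0/t_f)$ and $\ln(t_0/\tau)$. Equation (\ref{result})
holds for all $\kappa\ge0$, $0\le D\le1$, $T\ge0$ and
$\tau,t_f\le10^{-2}\min(t_0,1/T)$, with $\lambda$ in any compact subset of the
strip $|{\rm Re}\,\lambda|<\pi$. The constant in the remainder depends only on
that subset, on $\theta$ and on the gate profile. By Cauchy's formula, every
cumulant is therefore determined up to a bounded term.

Each logarithm in (\ref{result}) comes from a range of scales on which the
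scatterer appears to change suddenly. The term with ${\cal L}_0$ is the known
equilibrium contribution \cite{LLL,KL}. On scales longer than $\tau$ the whole
pulse looks like a jump of $\phi$ by $2\pi\alpha$. This gives the term with
${\cal L}_1$, whose exponent is the one expected for a sharp jump
\cite{KL,BEV}. The last term describes further catastrophes inside the pulse.
Near $s_j$ the phase needs a time $\tau\kappa^{-1/\nu_j}$ to make one turn. On
scales between this time and $\tau$, a rapid winding seems to start, stop or
change direction abruptly. Squared logarithms like $B$ are familiar from
constant bias \cite{MA}. To our knowledge, the dependence on edges and
reversals of all orders is new, as is the remainder bound that is uniform in
amplitude, counting time and temperature.

The formula settles the conjectures of Ref.~\cite{LL93} for the shapes
(\ref{shape}). A monotonic pulse makes $|\alpha|$ attempts to leading order,
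and a general pulse makes $N_+$ attempts forward and $N_-$ backward. At $T=0$
and $0<D<1$, the drive adds a term divergent in $t_0$ exactly when $\alpha$ is
not an integer. On the other hand, every pulse of finite duration has at least
two edges. Its deviation from the binomial law thus grows as $\ln\kappa$ even
at integer $\alpha$, and the boundedness expected in Ref.~\cite{LL95} fails for
these pulses.

We now prove (\ref{result}), first at $T=0$ and with remainder $O(1)$. We
shall remove the oscillations by a triangular factorization, which yields the
binomial terms, and then evaluate what is left scale by scale. The
factorization is that of Deift and Zhou \cite{DZ}. It was applied to constant
bias in Ref.~\cite{MA}, and to Riemann--Hilbert problems with nonanalytic
phases in Ref.~\cite{Do}. Here we need it with errors bounded in trace norm.

Let $P$ be the projector on the Fermi sea in $L^2({\mathbb R},{\mathbb C}^2)$.
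It has the kernel $i/[2\pi(t-t'+i0)]$, and its range consists of functions
analytic in the upper half plane. Put $P'=1-P$. For a matrix function $a(t)$,
called a symbol, write
\[
W(a)=PaP,\qquad H(a)=P'aP,\qquad \tilde H(a)=PaP'=H(a^\dagger)^\dagger ,
\]
with $W(a)$ acting on the range of $P$. Then
\begin{equation}\label{WH}
W(ab)-W(a)W(b)=\tilde H(a)H(b).
\end{equation}
Let $\Pi=S^\dagger\,{\rm diag}(0,1)\,S$, $w=e^{i\lambda}$ and
$g=1+(w-1)\Pi$. The regularized Levitov--Lesovik formula \cite{MA,ABGK,AI}
states that
\begin{equation}\label{LLf}
\ln\chi=i\lambda\langle Q\rangle+\tr\big[\ln W(g)-i\lambda W(\Pi)\big],
\qquad \langle Q\rangle=D\alpha .
\end{equation}
Since $0\le W(\Pi)\le1$ and $w\notin(-\infty,0]$, the inverse of $W(g)$ is
uniformly bounded.

For Lipschitz symbols equal to one constant outside a bounded interval, $H$
and $\tilde H$ are Hilbert--Schmidt. By (\ref{WH}), the operators $X=W(a)+K$
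with $K$ of trace class form an algebra. It contains $X^{-1}$ whenever $X$ and
$a$ are invertible. Define $\Tr X=\tr K$. With
$\hat a(\xi)=\int ae^{-i\xi t}dt$ one has
$\tr\tilde H(a)H(b)=(2\pi)^{-2}\int_0^\infty\xi\tr\hat a(\xi)\hat b(-\xi)\,d\xi$.
Commutators with trace class operators are traceless. Hence operators $X,Y$
with symbols $a,b$ obey the Helton--Howe formula \cite{HH}
\begin{equation}\label{comm}
\Tr[X,Y]=\frac1{2\pi i}\int\tr(ab')\,dt .
\end{equation}
Let a dot denote $\partial_\lambda$, and set $\Omega(X)=\Tr X^{-1}\dot X$.
Applying (\ref{comm}) to the commutator $[Y^{-1}X^{-1}\dot X,Y]$ gives a
product rule of Polyakov--Wiegmann type \cite{PW},
\begin{equation}\label{prod}
\Omega(XY)=\Omega(X)+\Omega(Y)
+\frac1{2\pi i}\int\tr\big(a^{-1}\dot a\,b'b^{-1}\big)\,dt .
\end{equation}
We abbreviate $\Omega(W(a))$ to $\Omega(a)$. Equation (\ref{WH}) with
$b=a^{-1}\dot a$, and Eq.~(\ref{LLf}) with $g^{-1}\dot g=i\Pi$, give
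\begin{equation}\label{Om}
\Omega(a)=\tr\big[W(a)^{-1}\tilde H(a)H(a^{-1}\dot a)\big],\qquad
\partial_\lambda\ln\chi=iD\alpha+\Omega(g).
\end{equation}

Our estimates rest on one elementary bound for the trace norm,
\begin{equation}\label{tn}
\|H(a)\|_1\le\frac1{4\pi}\int_0^\infty\xi^2\,
\big|\partial_\xi^2\hat a(-\xi)\big|\,d\xi .
\end{equation}
Indeed, $H(a)$ has the kernel $k(\omega+\omega')$ on $\omega,\omega'>0$, with
$k(\xi)=\hat a(-\xi)/2\pi$. For decaying $k$ this equals
$\int_0^\infty k''(\xi)(\xi-\omega-\omega')_+\,d\xi$. The kernel
$(\xi-\omega-\omega')_+=\int_0^\infty 1_{\omega+y<\xi}\,1_{\omega'<y<\xi}\,dy$
is a product of two kernels of Hilbert--Schmidt norm $\xi/\sqrt2$, which
proves (\ref{tn}). Note that $\|H(a)\|_1$ is unchanged by shifting or rescaling
$t$. We write $O_1(x)$ for an operator of trace norm $O(x)$.

To remove the oscillations, take a large constant $M$, to be fixed below. Put
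$t_j=\tau s_j$ and $\epsilon_j=\tau(M/\kappa)^{1/\nu_j}$. Suppose first that
$\kappa\ge\kappa_0(M)$, so that all $\epsilon_j$ are small compared with the
distances between the $t_j$. Choose smooth cutoffs $0\le h_\pm\le1$ supported
where $\pm\phi'>0$. They vanish within $\epsilon_j/2$ of $t_j$, vary on the
scale $\epsilon_j$, and equal $1$ on the parts of those intervals farther than
$\epsilon_j$ from every $t_j$. We claim that
\begin{equation}\label{osc}
\|H(h_\pm e^{\pm i\phi})\|_1\le C/M ,
\end{equation}
with $C$ independent of $M$ and $\kappa$. To see this, cut $h_\pm$ smoothly
into pieces at distances of order $2^l\epsilon_j$ from $t_j$, $l\ge0$, and
rescale each piece to unit length. By (\ref{shape}), the rescaled phase
$\pm\phi$ has derivative bounded below by a constant times
$\Lambda=M2^{l\nu_j}$, and its first five derivatives are $O(\Lambda)$. The
phase $\xi t\pm\phi$ therefore has no stationary point for $\xi>0$. Four
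integrations by parts bound the integrand of (\ref{tn}) by
$C\xi^2(\xi+\Lambda)^{-4}$. The piece contributes $O(1/\Lambda)$, and the sum
over $l$ gives (\ref{osc}).

During the pulse,
\[
g=\begin{pmatrix}p&ce^{i\phi}\\ce^{-i\phi}&q\end{pmatrix},\qquad
\begin{aligned}&p=1+(w-1)D,\qquad q=1+(w-1)(1-D),\\
&c=(w-1)\sin\gamma_0\cos\gamma_0,\qquad pq-c^2=w .\end{aligned}
\]
Both $p$ and $q$ are bounded away from zero. Define $m$ on the whole line by
$g=u_-mu_+$, where
\begin{equation}\label{fact}
u_-=\begin{pmatrix}1&h_-\frac cq e^{i\phi}\\h_+\frac cp e^{-i\phi}&1\end{pmatrix},
\qquad
u_+=\begin{pmatrix}1&h_+\frac cp e^{i\phi}\\h_-\frac cq e^{-i\phi}&1\end{pmatrix}.
\end{equation}
Since $h_+h_-=0$, we have $u_\pm^{-1}=2-u_\pm$ and $\det m=w$. The symbol $m$
is a staircase. It varies only on the gates and on the intervals
$|t-t_j|\le\epsilon_j$, which we call steps. On the plateaus between them it
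takes the constant values
\begin{equation}\label{plateau}
m=g\quad(\phi'=0),\qquad m={\rm diag}(p,w/p)\quad(\phi'>0),\qquad
m={\rm diag}(w/q,q)\quad(\phi'<0).
\end{equation}

By (\ref{osc}), the operators $H(u_+^{\pm1})$ and $\tilde H(u_-^{\pm1})$ and
their $\lambda$ derivatives are $O_1(1/M)$. All the symbols are bounded
independently of $M$, so (\ref{WH}) gives
\[
W(g)=W(u_-)W(m)W(u_+)+O_1(1/M),
\]
and the same relation differentiated in $\lambda$. It also shows that
$W(u_\pm^{-1})$ is a two-sided inverse of $W(u_\pm)$ up to $O_1(1/M)$. We now
fix $M$ so large that $W(u_\pm)$ and the triple product have uniformly bounded
inverses. Then so does $W(m)$. By (\ref{Om}), $\Omega(u_\pm)=O(1)$. Using
(\ref{prod}) twice, we obtain
\[
\Omega(g)=\Omega(m)+\frac1{2\pi i}\int\tr\Big[u_-^{-1}\dot u_-\,m'm^{-1}
+(u_-m)^{-1}\partial_\lambda(u_-m)\,u_+'u_+^{-1}\Big]dt+O(1).
\]
The steps contribute $O(1)$ to the integral, because $\phi$, $\gamma$ and
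$h_\pm$ have bounded variation there. On a plateau with $\phi'>0$ the trace
under the integral is
\[
i\phi'\,\frac{p^2}w\,\frac cp\,\partial_\lambda\frac cp
=i\phi'\,\frac{i\rho(w-1)}p=i\phi'\,\partial_\lambda(\ln p-i\lambda D).
\]
For $\phi'<0$ one replaces $\phi',p,D$ by $|\phi'|,q,1-D$. Adding $iD\alpha$ we
find
\begin{equation}\label{bin}
\partial_\lambda\ln\chi=\partial_\lambda\big[N_+\ln p+N_-\ln(q/w)\big]
+\Omega(m)+O(1).
\end{equation}
Since $q/w=1+D(e^{-i\lambda}-1)$, the bracket is the first line of
(\ref{result}). For $\kappa<\kappa_0$ we take $m=g$ and regard the whole pulse
as one step. Then (\ref{bin}) is immediate, as $N_\pm$ are bounded.

It remains to evaluate $\Omega(m)$. Denote the steps by
$|t-x_j|\le\epsilon_j$, now including the gates. They satisfy
$\epsilon_j\le|x_j-x_k|/4$ for $k\ne j$. Let $b=m^{-1}\dot m$, and let
$\Delta_j$ be the increment of $b$ across step $j$. We first show that only
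these increments matter in $H(b)$:
\begin{equation}\label{atan}
H(b)=\sum_j\Delta_j\,H\Big(\frac1\pi\arctan\frac{t-x_j}{\epsilon_j}\Big)+O_1(1).
\end{equation}
Consider one step, in the variable $s=(t-x_j)/\epsilon_j$. By (\ref{shape}),
$b$ is continuous and $|\partial_s^kb|\le C\,{\rm dist}(s,Z)^{1-k}$ for
$1\le k\le4$, where $Z$ is a finite set of uniformly separated points. Near
$z\in Z$, cut $b-b(z)$ into dyadic pieces. The piece at distance $2^{-l}$ has
$C^4$ norm $O(2^{-l})$ after rescaling, so by (\ref{tn}) these pieces add up to
$O_1(1)$. What is left is $\Delta_j$ times a fixed smooth step, plus a
compactly supported function of bounded $C^4$ norm, which again gives $O_1(1)$.
The fixed step differs from $\pi^{-1}\arctan s$ by a constant and a function
whose Fourier transform is smooth and rapidly decreasing on $\xi\le0$. One more
use of (\ref{tn}) proves (\ref{atan}).

Next we resolve the Hankel operators into rank one parts, a standard device
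\cite{Peller}. An arctangent step at $x$ has the kernel
$ie^{(ix-\epsilon)(\omega+\omega')}/[2\pi(\omega+\omega')]$. Therefore
\[
H\Big(\frac1\pi\arctan\frac{t-x}\epsilon\Big)
=\frac i{4\pi}\int_\epsilon^\infty\frac{dy}y\,
|\bar\psi_{x,y}\rangle\langle\psi_{x,y}|,\qquad
\psi_{x,y}(t)=\frac{\sqrt{y/\pi}}{y-i(t-x)},
\]
where $\psi_{x,y}$ has unit norm. Let $R$ be the diameter of the union of all
steps. Since $\sum_j\Delta_j=0$ and
$\|\psi_{x,y}-\psi_{x',y}\|\le C|x-x'|/y$, the widths $y>R$ contribute $O_1(1)$
to (\ref{atan}). Substitution in (\ref{Om}) gives
\begin{equation}\label{scales}
\Omega(m)=\frac i{4\pi}\sum_j\int_{\epsilon_j}^R\frac{dy}y\,
\tr\big[F_j(y)\Delta_j\big]+O(1),\qquad
F_j(y)=\langle\psi_{x_j,y}|W(m)^{-1}\tilde H(m)|\bar\psi_{x_j,y}\rangle .
\end{equation}
The $2\times2$ matrices $F_j(y)$ are uniformly bounded.

A packet of width $y$ sees nearby steps as a single jump. Call a run of
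consecutive steps, other than the set of all steps, a {\it group}. Let
$\epsilon$ be its diameter, $L$ its distance from the other steps, and $m_L$,
$m_R$ the plateaus to its left and right. Suppose that
\[
J=m_L^{-1}m_R=e^{2\pi i\beta}
\]
stays in a compact set of matrices without eigenvalues on $(-\infty,0]$. We
check this below for the groups that matter. With the principal logarithm,
$\|(-it)^\beta\|\le C\max(|t|,1/|t|)^{1/2-\delta}$ for some fixed
$\delta\in(0,1/2)$. We claim that, for every step $j$ of the group,
\begin{equation}\label{F}
F_j(y)=2\beta+O\big((\epsilon/y)^\delta+(y/L)^\delta\big),\qquad \epsilon<y<L .
\end{equation}
Shift and rescale so that $x_j=0$ and $y=1$. Let $m^0$ equal $m_L$ for $t<0$
and $m_R$ for $t>0$. Put $v=(-it)^\beta\bar\psi$, with the branch analytic in
the upper half plane. The pole at $t=i$ cancels in $f=\bar\psi-v$, so $Pf=f$.
Also $m^0v=m_Le^{i\pi\beta}(it)^\beta\bar\psi$ is analytic in the lower half
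plane, so $Pm^0v=0$. Hence $W(m)f=\tilde H(m)\bar\psi-P(m-m^0)v$, that is,
\[
W(m)^{-1}\tilde H(m)\bar\psi=f+W(m)^{-1}P(m-m^0)v .
\]
Since $m=m^0$ for $\epsilon<|t|<L$, the last term has norm
$O(\epsilon^\delta+L^{-\delta})$. The residue at $t=i$ gives
$\langle\psi|f\rangle=\pi^{-1}\int[1-(-it)^\beta](1+it)^{-2}dt=2\beta$. This
proves (\ref{F}).

For fixed $j$, the ranges $(\epsilon,L)$ of the groups containing step $j$ are
disjoint. Indeed, if $\epsilon<y<L$, the group consists of exactly the steps
within distance $y$ of $x_j$. These ranges cover $(\epsilon_j,R)$ except for a
set of bounded measure $dy/y$. For if $y$ differs by more than a factor $8$
from $\epsilon_j$ and from every $|x_j-x_k|$, the steps with $|x_k-x_j|<y/8$
form a group with $\epsilon<y<L$. Groups with bounded $L/\epsilon$ contribute
$O(1)$ to (\ref{scales}), whatever their $J$. For the others we insert
(\ref{F}), whose error is integrable against $dy/y$. The increments in a group
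add up to $b_R-b_L$. From $\dot J=Jb_R-b_LJ$ we get
$\tr\beta(b_R-b_L)=\pi i\,\partial_\lambda\tr\beta^2$. Thus
\begin{equation}\label{groups}
\Omega(m)=-\frac12\,\partial_\lambda\sum_{\rm groups}
\tr\beta^2\,\ln\frac L\epsilon+O(1),
\end{equation}
where the sum is over the groups for which $L/\epsilon$ can be large.

There are three kinds of such groups. Each gate has $L/\epsilon$ of order
$t_0/t_f$. The whole pulse has $L/\epsilon$ of order $t_0/\tau$. For
$\kappa\ge\kappa_0$, the step at $t_j$ has $L/\epsilon$ of order
$\kappa^{1/\nu_j}$. In all cases $\det J=1$, so
\begin{equation}\label{trJ}
\tr J=2-4d\sin^2(\lambda/2)\qquad\text{implies}\qquad
\tfrac12\tr\beta^2=A(d).
\end{equation}
For a gate or the whole pulse, both plateaus have the form $1+(w-1)\Pi$, and
(\ref{trJ}) applies with $d=1-\tr\Pi_L\Pi_R$. This equals $D$ for a gate and
$4\rho\sin^2\!\pi\alpha$ for the pulse. At an edge, (\ref{plateau}) gives
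$\tr J=1+pq/w$. Since $pq/w=1-4\rho\sin^2(\lambda/2)$, this means $d=\rho$. At
a reversal $J$ is diagonal with entries $(pq/w)^{\pm1}$, so
$-\frac12\tr\beta^2=B$. At any other $s_j$ we have $J=1$. In the strip
$|{\rm Re}\,\lambda|<\pi$ one has $\sin^2(\lambda/2)\notin[1,\infty)$. As $d$
and $4\rho$ lie in $[0,1]$, none of these $J$ has an eigenvalue on
$(-\infty,0]$, and the compactness assumed above holds. Inserting
(\ref{groups}) in (\ref{bin}) and integrating from $\lambda=0$, we obtain
(\ref{result}) at $T=0$ with remainder $O(1)$.

Nonzero temperature only moves the steps. Under the usual conformal
substitution $x=e^{2\pi Tt}$, the thermal kernel
$iT/[2\sinh\pi T(t-t'+i0)]$ becomes the kernel of $P$ restricted to $x>0$. The
Fermi sea on the whole $x$ axis thus purifies the thermal state, and the
statistics \cite{ABGK} is given by (\ref{LLf}) in the variable $x$, with $S=1$
for $x\le0$. Since $T\tau,Tt_f\le10^{-2}$, the substitution is affine on the
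pulse and on each gate up to a distortion with uniformly bounded derivatives.
All the estimates above therefore persist, and the plateaus are unchanged. Put
$z=2\pi Tt_0$. Up to bounded factors, $L/\epsilon$ is now $(e^z-1)/(Tt_f)$ for
the first gate, $(1-e^{-z})/(Tt_f)$ for the second, and $(1-e^{-z})/(T\tau)$
for the pulse. There is one new group, the first gate together with the pulse,
which has $L/\epsilon$ of order $e^z$ and $d=D$. The three ratios with $d=D$
multiply to $(e^z-1)^2/(Tt_f)^2$. This gives (\ref{logs}) up to bounded terms.

Finally we improve the remainder to $O(D)$. The reality of $\gamma_0$ was used
only to bound $W(g)^{-1}$, $1/p$ and $1/q$, and to locate the eigenvalues of
$J$. These facts also hold for complex $\gamma_0$ in a small fixed disc, where
$g$ and $m$ are close to ${\rm diag}(1,w)$. The remainder is therefore analytic
and uniformly bounded in that disc. It vanishes at $\gamma_0=0$. It is even,
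because $\gamma_0\to-\gamma_0$ is conjugation by ${\rm diag}(1,-1)$. By the
Schwarz lemma it is $O(\gamma_0^2)=O(D)$, which completes the proof.

This last bound lets us sum over any number of independent channels with
transmissions $D_n$, spin included, even if most are nearly closed. With
$G_0=\sum D_n$ and $G_1=\sum D_n(1-D_n)$, the variance is
\begin{equation}\label{noise}
\langle\!\langle Q^2\rangle\!\rangle=
G_1\Big[N_++N_-+\frac2{\pi^2}\sin^2\!\pi\alpha\;{\cal L}_1
+\frac{\eta_e}{2\pi^2}\ln(2+\kappa)\Big]+\frac{G_0}{\pi^2}\,{\cal L}_0+O(G_0).
\end{equation}
For $N_-=0$ and $T=0$ this is the noise formula of Ref.~\cite{LL93}, now with
its correction determined for every shape (\ref{shape}). A linear ramp has
$\eta_e=2$, and we recover the term $(G_1/\pi^2)\ln\alpha$ found there for that
example. A voltage consisting of $k$ half periods of a sine has $\eta_e=1$ and
$\eta_r=(k-1)/2$. The corresponding square wave has $\eta_e=2$ and
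$\eta_r=k-1$.

Smoother edges reduce $\eta_e$, but even infinitely flat edges cannot make the
correction bounded. Let $T=0$, $0<D<1$, and let $\theta$ be any smooth shape
with $\theta'>0$ on $(-1,1)$. The variance in one channel is
$\|H(\Pi)\|_2^2$. By (\ref{comm}), its $\kappa$ dependent part is
$\rho\alpha+2\|H(a)\|_2^2$, with $a=e^{i\phi}\sin\gamma\cos\gamma$. Let
$\alpha\to\infty$ through the integers at fixed $\tau$, $t_0$ and $t_f$. By the
Riemann--Lebesgue lemma, $\hat a$ tends pointwise to the transform of
$1_{|t|>\tau}\sin\gamma\cos\gamma$. This function has jumps, so the integral
$\int_0^\infty\xi|\hat a(-\xi)|^2d\xi$ diverges for it. Fatou's lemma then
gives $\|H(a)\|_2\to\infty$.

In an experiment, edges and reversals would be seen in different quantities.
Edges enter the noise (\ref{noise}) and can be varied at fixed integer flux.
Reversals add no logarithm to the noise and first appear in the fourth
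cumulant, where the coefficient of $\ln\kappa$ per channel is
\[
\frac{\eta_e\,\rho(1-\rho)}{2\pi^2}+\frac{6\,\eta_r\,\rho^2}{\pi^2}.
\]
The second line of (\ref{result}) is even in $\lambda$ apart from the
remainder. All odd cumulants therefore keep their binomial values up to bounded
terms, and could serve to calibrate $\alpha$ and $D$.

To summarize, we have obtained the counting statistics of a flux pulse of
finite duration up to a bounded remainder, uniformly in its amplitude, in the
counting time and in the temperature. Flux quanta count the attempts in each
direction. The net flux, the edges of the pulse and the reversals of the
voltage each produce an orthogonality catastrophe with an explicit exponent.
We have not evaluated the bounded term, and pulses with infinite tails, such as
Lorentzians, lie outside the class treated here.

\end{document}
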